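\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }

\title{Harnack type inequalities for integral equations with singular kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study positive solutions of nonlocal dispersal equations whose kernel $J$ is a compactly supported measure, possibly singular. For the equation $J*u=b(x)u$ in $\R^d$, with the origin inside the convex hull of the support, we obtain two exact criteria. The Harnack inequality holds for bounded coefficients if and only if the singular parts of the convolution powers of $J$ decay faster than every exponential. The weak Harnack inequality holds for uniformly continuous coefficients if and only if $J$ vanishes on Dirichlet sets, and the full inequality then holds for H\"older coefficients. For a variable dispersal distance we prove a Harnack inequality, in the whole space and up to the boundary of a $C^1$ domain, for a class of kernels containing self-similar measures of arbitrarily small dimension. As an application we construct principal eigenfunctions and steady states.
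\end{abstract}
\maketitle

\section{Introduction and main results}

This paper is concerned with positive solutions of
\begin{equation}\label{eq}
\int_\Omega J\Big(\frac{x-y}{g(y)}\Big)\frac{u(y)}{g^d(y)}\,dy=b(x)u(x)\qquad\text{in }\Omega\subset\R^d .
\end{equation}
This is the stationary form of the dispersal model of Cort\'azar, Coville, Elgueta and Mart\'inez \cite{CCEM}: an individual at $y$ jumps to $y+g(y)z$, where $z$ has law $J$. The model makes sense for any probability measure $J$. We call \emph{solution} a nonzero nonnegative measure $u$ on $\Omega$, finite on bounded sets, such that
\[
\int_\Omega\int\psi(y+g(y)z)\,dJ(z)\,du(y)=\int_\Omega b\psi\,du
\]
for every Borel function $\psi\ge0$ vanishing outside $\Omega$. We identify $u$ with its density when it has one. For $g\equiv1$ and $\Omega=\R^d$ the equation is
\begin{equation}\label{conv}
J*u=b(x)u\qquad\text{in }\R^d .
\end{equation}

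Harnack inequalities for averaging equations go back to Veech \cite{V} and to Cornea and Vesel\'y \cite{CV}. For \eqref{eq} they were proved by Coville \cite{C} when $J$ is a bounded, compactly supported function which is bounded below near the origin. They replace the missing compactness in the theory of principal eigenvalues \cite{BCV,C10}. Coville pointed out that the inequality fails for a pair of Dirac masses, and left open its extension to measures \cite[Section 2]{C}. Other known versions involve a first or second order differential term \cite{ABR,CG,CH,TZ}. For constant $b$, the solutions of \eqref{conv} are described by Deny's theorem \cite{D}.

The argument of \cite{C} compares $u(x)$ with an integral of $u$ through pointwise bounds on the kernel. No such bounds exist for the Cantor measure, all of whose convolution powers are singular. We show that the Harnack inequality can nevertheless hold for such kernels, and that the admissible kernels depend on the regularity of $b$.

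Throughout, $J$ is a probability measure whose support $K$ lies in the closed unit ball $\bar B_1$, and
\begin{equation}\tag{H1}
0\text{ is an interior point of the convex hull of }K .
\end{equation}
For $d\ge2$ this assumption is necessary (Section \ref{s:com}). Our first result treats bounded coefficients. Let $s_n$ be the mass of the singular part of $J^{*n}$.

\begin{theorem}\label{th1}
Assume (H1). The following are equivalent.
\begin{itemize}
\item[(i)] For every $\Lambda\ge1$ there is $C$ such that every positive continuous solution of \eqref{conv} with $\Lambda^{-1}\le b\le\Lambda$ satisfies $\sup_Bu\le C\inf_Bu$ on all unit balls $B$.
\item[(ii)] $s_n^{1/n}\to0$.
\end{itemize}
\end{theorem}

Once a modulus of continuity is imposed on $b$, the criterion becomes arithmetic. Recall from harmonic analysis \cite{HMP} that a compact set $E$ is a \emph{Dirichlet set} if $e^{i\xi_k\cdot z}\to1$ uniformly on $E$ for some sequence $|\xi_k|\to\infty$. By a modulus we mean a nondecreasing function $\omega(t)\ge t$ with $\omega(0+)=0$.

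\begin{theorem}\label{th2}
Assume (H1). The following are equivalent.
\begin{itemize}
\item[(i)] For every $\Lambda\ge1$ and every modulus $\omega$ there is $C$ with the following property. If $\Lambda^{-1}\le b\le\Lambda$ and $b$ has modulus of continuity $\omega$, then every solution of \eqref{conv} has a density, and
\[
\|u\|_{L^2(B)}\le C\int_Fu\,dx
\]
for all unit balls $B$ and all measurable $F\subset B$ with $|F|\ge|B|/2$.
\item[(ii)] $J(E)=0$ for every Dirichlet set $E$.
\end{itemize}
Suppose that they hold. Then, for $2\le p<\infty$ and $0<|h|\le1$,
\begin{equation}\label{Lp}
\|u\|_{L^p(B)}+\omega(|h|)^{-1}\|u(\cdot+h)-u\|_{L^p(B)}\le C(J,\Lambda,\omega,p)\,u(B).
\end{equation}
If moreover $[b]_\alpha\le\Lambda$ for some $\alpha\in(0,1]$, then $u\in C^\gamma_{loc}$ for every $\gamma<\alpha$, and
\[
\sup_Bu\le C(J,\Lambda,\alpha)\inf_Bu .
\]
\end{theorem}

Here $[\,\cdot\,]_\alpha$ is the H\"older seminorm. Condition (ii) holds whenever $\hat J$ tends to zero, however slowly. It also holds for every self-similar measure not carried by a hyperplane.

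When $g$ varies, the jumps no longer commute and they distort distances. We then use a geometric condition. A probability measure $\mu$ on $\bar B_1$ is \emph{uniformly non-flat} if there are $\sigma>0$ and families $\F_j$, $j\ge-1$, of probability measures on $\bar B_1$, called \emph{cells}, such that $\mu\in\F_{-1}$ and each $\nu\in\F_j$
\begin{itemize}
\item has support of diameter at most $2^{-j}$ and covariance matrix at least $\sigma4^{-j}I$;
\item is a finite convex combination of members of $\F_{j+1}$.
\end{itemize}
Our assumptions are, for some $\Lambda\ge1$ and $\alpha\in(0,1]$,
\begin{align}
&J\text{ is absolutely continuous with respect to a uniformly non-flat measure }\mu,\tag{H2}\\
&\Lambda^{-1}\le g,b\le\Lambda,\qquad|\nabla g|\le1-\Lambda^{-1},\qquad[\nabla g]_\alpha,\ [b]_\alpha\le\Lambda\qquad\text{on }\R^d.\tag{H3}
\end{align}

\begin{theorem}\label{th3}
Assume (H1)--(H3) and one of the following.
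\begin{itemize}
\item[(a)] $\Omega=\R^d$.
\item[(b)] $\Omega$ is a bounded connected open set of class $C^1$ and $dJ/d\mu$ is bounded. Moreover there is $c>0$ such that, for every unit vector $e$, the set $K$ contains arbitrarily small $z\ne0$ with $z\cdot e\ge c|z|$.
\end{itemize}
Then there are $\gamma,C>0$, depending only on $J,\mu,\Omega,\Lambda,\alpha$, such that every solution of \eqref{eq} is a positive continuous function on $\bar\Omega$ and
\[
|u(x)-u(y)|\le C|x-y|^\gamma u(y)\qquad\text{for }x,y\in\bar\Omega,\ |x-y|\le1 .
\]
In particular $\sup_Bu\le C\inf_Bu$ on unit balls in case (a), and $\sup_\Omega u\le C\inf_\Omega u$ in case (b).
\end{theorem}

Finally we apply these estimates to the existence of positive solutions.

\begin{theorem}\label{th4}
Make the assumptions of Theorem \ref{th3}.
\begin{itemize}
\item[(i)] Let $\Omega$ be bounded, or let $\Omega=\R^d$ and $g,b$ be periodic with the same lattice. There is exactly one $\lambda>0$ for which \eqref{eq}, with $\lambda b$ in place of $b$, has a solution (periodic in the second case). This solution is positive, H\"older continuous and unique up to a factor.
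\item[(ii)] The conservative equation, in which $b(x)=J\{z:x+g(x)z\in\Omega\}$, has a positive locally H\"older continuous solution. No periodicity is needed.
\end{itemize}
If $g\equiv1$ and $\Omega=\R^d$, part (i) holds for every $J$ which satisfies (H1) and vanishes on Dirichlet sets.
\end{theorem}

\section{Comments and examples}\label{s:com}

Suppose that $d\ge2$ and that (H1) fails, so that $K\subset\{z\cdot e\ge0\}$ for a unit vector $e$. The function $\int e^{-\xi\cdot z}dJ$ is at most $1$ at $\xi=te$ and at least $1$ at $\xi=-te$. It therefore equals $1$ somewhere on each sphere $|\xi|=t$. The corresponding exponentials solve $J*u=u$ and violate (i) in Theorems \ref{th1} and \ref{th2}. For $d\ge2$ these two theorems thus classify all compactly supported kernels.

A self-similar measure on $\bar B_1$ which is not carried by a hyperplane is uniformly non-flat, with no separation condition. For $\F_j$ one takes its images under the compositions of the defining maps, stopped when the ratio first becomes at most $2^{-j-1}$. Normalised Lebesgue measure on $B_1$ is another example: restrict it to the images of dyadic cubes under a bi-Lipschitz map from a cube onto the ball. The maps $z\mapsto rz+(1-r)v$, $v\in\{0,\pm e_1,\dots,\pm e_d\}$, generate a kernel which fits both cases of Theorem \ref{th3} and whose dimension tends to zero with $r$.

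Surface measure on the unit sphere, $d\ge2$, has $s_2=0$, so Theorem \ref{th1} applies to it. The middle-third Cantor measure on $[-1,1]$ has $s_n=1$ for all $n$, because its powers are of pure type \cite{JW} and their Fourier transforms do not tend to zero. For this kernel the Harnack inequality holds for H\"older coefficients of any size. On the other hand, the proof of Theorem \ref{th1} shows that it fails for continuous coefficients uniformly close to $1$.

Large dimension alone does not help. Let $0<\alpha<\alpha_1<1$, let the integers $N_k$ increase rapidly, and let $J$ be carried by
\[
\{z\in[-1,1]:\ \dist(N_kz,\Z)\le N_k^{-\alpha_1}\text{ for all }k\}.
\]
This set has dimension $1/(1+\alpha_1)$ \cite[Example 4.7]{F}. For $N=N_k$ and $u=N^{\cos2\pi Nx}$, the coefficient $b=(J*u)/u$ satisfies $|b-1|+|b'|/N\le CN^{-\alpha_1}\log N$. Hence $b\to1$ in $C^\alpha$, while $\sup u/\inf u=N^2$.

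We do not claim that the Dirichlet condition is necessary for the H\"older statement in Theorem \ref{th2}, nor that (H2) is necessary in Theorem \ref{th3}. Unlike \cite{C}, we require $g$ to be regular and bounded away from zero. The proof of Theorem \ref{th3} applies without change to the mean value equation $\int(\one_\Omega u)(x+g(x)z)\,dJ(z)=b(x)u(x)$.

Our strategy is the following. Write the equation as $u=Tu$. The operator $T$ need not be smoothing. We show instead that its iterates damp small-scale oscillations exponentially, relative to the growth of $T^n1$. This is an inequality of Doeblin--Fortet type \cite{DF}. We then show that the existence of a solution forces $T^n1$ to grow subexponentially, after a normalisation.

Section \ref{s:pre} introduces the operators and the properties of non-flat measures. Section \ref{s:loc} contains the damping estimates and the comparison of local masses. Theorems \ref{th1}--\ref{th3} are proved in Section \ref{s:har}, and Theorem \ref{th4} in Section \ref{s:con}.

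\section{Preliminaries}\label{s:pre}

For $|z|\le1$, the map $\Psi_z(y)=y+g(y)z$ is a diffeomorphism of $\R^d$ with Jacobian $1+z\cdot\nabla g$. We write $\Phi_z$ for either of the families $\Psi_z$ and $\Psi_z^{-1}$. In both cases $\Phi_zx-x=\pm tz$ with $\Lambda^{-1}\le t\le\Lambda$, the sign depending only on the family. The derivatives $D_x\Phi$ and $D_z\Phi$ are $\alpha$-H\"older, and their singular values lie in $[\beta^{-1},\beta]$ for some $\beta=\beta(\Lambda)\ge2$. We consider the operators
\begin{equation}\label{S}
Sf(x)=\int a(x,z)\,(\one_\Omega f)(\Phi_zx)\,dJ(z),\qquad x\in\bar\Omega,
\end{equation}
where $A^{-1}\le a\le A$ on $\R^d\times\bar B_1$. The transpose $S'$, defined by $\int_\Omega\psi\,Sf=\int_\Omega f\,S'\psi$, has the same form, with maps $\Phi_z^{-1}$ and coefficient $a(\Phi_z^{-1}x,z)\det D\Phi_z^{-1}(x)$. Our equation reads $u=Tu$, in the sense that
\begin{equation}\label{weak}
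\int T'\psi\,du=\int\psi\,du\quad\text{for all }\psi\ge0,
\end{equation}
where $T'\psi(y)=\int(\one_\Omega\psi/b)(\Psi_zy)\,dJ(z)$.

Constants $c,C$ depend on $J,\mu,\Omega$, on the stated bounds and moduli of the coefficients, and on their subscripts. They do not depend on the particular coefficients or solution. We fix a smooth $\phi$ with $\one_{B_1}\le\phi\le\one_{B_2}$, and denote by $\phi_\eps$ the probability density proportional to $\phi(\cdot/\eps)$.

Part (iii) of the next lemma is a version for cells of the flattening theorems of Rossi and Shmerkin \cite{RS} and Khalil \cite{K}, whose non-concentration conditions are close to ours. We give a direct proof.

\begin{lemma}\label{l:cell}
Let $\mu$ be uniformly non-flat.
\begin{itemize}
\item[(i)] There is $\kappa\in[\frac12,1)$ such that $|\hat\nu(\xi)|\le\kappa$ for $\nu\in\F_j$ and $|\xi|\ge2^j$.
\item[(ii)] If $E$ is compact and $\mu(E)>0$, there are $\nu_j\in\F_j$ with $\nu_j(E)\to1$.
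\item[(iii)] For $\eps\in(0,1)$ there are $m$ and $C_\eps$ such that $\nu^{*m}(B(y,t2^{-j}))\le C_\eps t^{d-\eps}$ for all $\nu\in\F_j$, $y\in\R^d$ and $t>0$.
\end{itemize}
In particular, by (i) and (ii), $\mu$ vanishes on Dirichlet sets.
\end{lemma}

\begin{proof}
(i) Take $i\ge j$ with $\frac12<2^{-i}|\xi|\le1$. For $\nu'\in\F_i$ we have
\[
|\hat\nu'(\xi)|^2=\iint\cos(\xi\cdot(z-z'))\,d\nu'd\nu'\le1-\tfrac12\sigma4^{-i}|\xi|^2\le1-\sigma/8,
\]
and $\nu$ is a convex combination of such cells.

(ii) Decompose $\mu$ into cells of $\F_j$. Those which charge $E$ are carried by the closed $2^{-j}$-neighbourhood $E_j$ of $E$, so their total weight is at most $\mu(E_j)$. One of them gives $E$ mass at least $\mu(E)/\mu(E_j)$, which tends to $1$.

(iii) Esseen's inequality \cite{Es} states that $\pi(\bar B(y,r))\le Cr^d\int_{|\xi|\le1/r}|\hat\pi|$ for every probability measure $\pi$. For $\pi=\nu_1*\dots*\nu_m$ with all $\nu_k\in\F_i$, it gives, by (i),
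\[
\pi(\bar B(y,s2^{-i}))\le C(s^d+\kappa^m).
\]
Let $q$ be a large integer and $m$ the least integer with $\kappa^m\le2^{-qd}$. Let $p_l$ be the supremum of $\pi(\bar B(y,2^{-i-lq}))$ over all such $i,\pi,y$. Decomposing each $\nu_k$ into cells of $\F_{i+q}$ expresses $\pi$ as a convex combination of convolutions whose supports have diameter at most $m2^{-i-q}$. For $l\ge1$, those which charge $\bar B(y,2^{-i-lq})$ are carried by $\bar B(y,(m+1)2^{-i-q})$. Their total weight is therefore at most $Cq^d2^{-qd}\le2^{-q(d-\eps)}$. Hence $p_l\le2^{-q(d-\eps)}p_{l-1}$, which proves (iii).
\end{proof}

\begin{lemma}\label{l:bd}
If $\Omega$ is bounded and $C^1$, there is $\alpha_0>0$ such that, for all $x\in\R^d$ and $t>0$,
\[
\mu\{z:\dist(\Phi_zx,\partial\Omega)\le t\}\le Ct^{\alpha_0}.
\]
\end{lemma}

\begin{proof}
Let $\varrho$ be a $C^1$ defining function of $\Omega$, constant near infinity, and let $F(z)=\varrho(\Phi_zx)$. Uniformly in $x$, the gradient of $F$ is bounded and uniformly continuous, and $|\nabla F|\ge c$ where $|F|\le c$. It suffices to estimate $\mu\{|F|\le t\}$.

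Let $j$ be large and let $\nu\in\F_j$ charge $\{|F|\le c\}$. On the support of $\nu$, the function $F$ is within $o(2^{-j})$ of an affine function of slope at least $c$. Its variance is thus at least $c'4^{-j}$, while its oscillation is at most $C2^{-j}$. Hence there is $c_1>0$ with
\[
\nu\{|F|\le2c_12^{-j}\}\le1-c_1 .
\]
This holds trivially for the other cells of $\F_j$. Fix $q$ such that $F$ oscillates by at most $c_12^{-j}$ on the cells of $\F_{j+q}$. If $t\le c_12^{-j}$, then in a decomposition of $\nu$ into such cells, those charging $\{|F|\le t\}$ have total weight at most $1-c_1$. We conclude by iterating over $j,j+q,j+2q,\dots$
\end{proof}

\section{Local uniform estimates}\label{s:loc}

The first estimate concerns convolutions. It uses weak limits of characters, a classical tool in the study of measure algebras \cite{HMP}.

\begin{lemma}\label{l:Lp}
Let $J$ vanish on Dirichlet sets. Consider a family of operators $Sf(x)=\int a(x,z)f(x-z)\,dJ(z)$ on $\R^d$, with $0\le a\le A$ and a common modulus of continuity for $a$. Assume that $M_n=\sup_S\|S^n1\|_\infty$ satisfies $\limsup M_n^{1/n}\le1$. Then for $2\le p<\infty$ there are $n,\rho,\eta,C$ such that, with $\|v\|_*=\sup_x\|v\|_{L^p(B(x,\rho))}$,
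\[
\|S^nv\|_*\le\tfrac12\|v\|_*+C\|\phi_\eta*v\|_\infty\qquad\text{for all }S\text{ and }v .
\]
\end{lemma}

\begin{proof}
For $\mathbf z=(z_1,\dots,z_n)$ put $\Sigma\mathbf z=z_1+\dots+z_n$ and $w(x,\mathbf z)=\prod_ka(x-z_1-\dots-z_{k-1},z_k)$. Then $S^nv(x)=\int w(x,\mathbf z)v(x-\Sigma\mathbf z)\,dJ^{\otimes n}$. For fixed $n$, the functions $w(x,\cdot)$ form a precompact subset of $C(K^n)$ as $x$ and $S$ vary.

\step{Step 1:} Let $e_\xi(z)=e^{-i\xi\cdot z}$, and let $\mathcal X$ be the set of weak limit points of $e_\xi$ in $L^2(J)$ as $|\xi|\to\infty$. It is weakly compact and stable under multiplication by characters. So if $\chi=\lim e_{\xi_k}\in\mathcal X$, then $|\chi|^2=\lim\chi e_{-\xi_k}\in\mathcal X$. It follows that $|\chi|$ is dominated by a member of the compact set
\[
\mathcal Y=\{(1+\chi)/2:\ \chi\in\mathcal X,\ \chi\ge0\}.
\]
Every $\psi\in\mathcal Y$ satisfies $\psi<1$ almost everywhere. Indeed, on the set where $\chi=1$, weak convergence of $e_{\xi_k}$ implies strong convergence. If this set had positive measure, Egorov's theorem would give a Dirichlet set of positive measure.

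For $\psi\in\mathcal Y$ define
\[
M_n(\psi)=\sup_{S,x}\int w(x,\mathbf z)\psi(z_1)\cdots\psi(z_n)\,dJ^{\otimes n}.
\]
This is submultiplicative in $n$, and weakly continuous in $\psi$ by precompactness. Choose $t<1$ with $J\{\psi>t\}\le(4A)^{-2}$. Separating the $\mathbf z$ with at least $n/2$ entries in $\{\psi>t\}$, we get
\[
M_n(\psi)\le t^{n/2}M_n+2^{-n}\longrightarrow0 .
\]
Finitely many of the open sets $\{M_n(\psi)<\frac12\}$ therefore cover $\mathcal Y$. By submultiplicativity there are $\tau<1$ and $C_0$ with $M_n(\psi)\le C_0\tau^n$ for all $n$ and all $\psi\in\mathcal Y$.

\step{Step 2:} Given $n$, choose $\rho\le1$ such that $|w(y,\cdot)-w(x,\cdot)|\le\frac14$ for $|y-x|\le\rho$. Split $\bar B_n$ into finitely many Borel sets $Q$ of diameter at most $\rho$, and pick $y_Q\in Q$. For given $x$ and $S$, let $\pi_Q$ be the restriction to $Q$ of the image of $w(x,\cdot)J^{\otimes n}$ under $\Sigma$. There is $R$, independent of $x$ and $S$, such that
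\[
\sum_Q|\hat\pi_Q(\xi)|\le2C_0\tau^n\qquad\text{for }|\xi|\ge R .
\]
Otherwise take a sequence of counterexamples along which $w(x,\cdot)\to w_\infty$ uniformly and $e_\xi\to\chi\in\mathcal X$ weakly. The limit of the left side is at most $\int w_\infty|\chi|^{\otimes n}dJ^{\otimes n}\le C_0\tau^n$, a contradiction.

Choose $\eta\le\rho/2$ with $M_n|1-\hat\phi_\eta|\le\tau^n$ on $B_R$, and put $\pi_Q'=\pi_Q-\pi_Q*\phi_\eta$. Then $\sum_Q|\hat\pi'_Q|\le C\tau^n$ everywhere, and the total variations satisfy $\|\pi'_Q\|\le2\|\pi_Q\|$. For $H=\sum_Q\pi'_Q*f_Q$, Plancherel's theorem and the Cauchy--Schwarz inequality give
\[
\|H\|_2^2\le C\tau^n\sum_Q\|\pi_Q\|\,\|f_Q\|_2^2 .
\]
Also $\|H\|_\infty\le2M_n\max_{\pi_Q\neq0}\|f_Q\|_\infty$. By the Riesz--Thorin theorem,
\[
\|H\|_p\le C\tau^{n/p}M_n^{1-2/p}\Big(\sum_Q\|\pi_Q\|\,\|f_Q\|_p^p\Big)^{1/p}.
\]
Take $f_Q=v\one_{B(x-y_Q,4\rho)}$. Then $H=\sum_Q\pi_Q'*v$ on $B(x,\rho)$, and $\|H\|_p\le C\tau^{n/p}M_n^{1-1/p}\|v\|_*$, with $C$ independent of $n$ and $\rho$. We fix $n$ so that this is at most $\frac14\|v\|_*$.

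By the choice of $\rho$, the norm of $S^nv-\sum_Q\pi_Q*v$ in $L^p(B(x,\rho))$ is at most $\frac14\|v\|_*$. The remaining term $\sum_Q\pi_Q*\phi_\eta*v$ is bounded by $M_n\|\phi_\eta*v\|_\infty$.
\end{proof}

The second estimate allows $g$ to vary. We write $\|f\|=\|f\|_\infty+[f]_\gamma$ for the norm of $C^\gamma(\bar\Omega)$.

\begin{lemma}\label{l:DF}
Under the assumptions of Theorem \ref{th3} there are $\gamma>0$ and $\theta<1$ with the following property. Every operator \eqref{S} with $[a]_\alpha\le A$ satisfies $\|Sf\|\le C\|f\|$ and, for all large $n$,
\[
[S^nf]_\gamma\le\theta^n\max(1,\|S^n1\|_\infty)\,[f]_\gamma+C_n\|f\|_\infty .
\]
\end{lemma}

\begin{proof}
Define $\eps$ by $\beta^{5\eps}=1/\kappa$ and take $m$ from Lemma \ref{l:cell}(iii). Set $\gamma=\min(\alpha,\alpha_0,\eps/2)$, omitting $\alpha_0$ if $\Omega=\R^d$, and $\theta=\beta^{-\gamma/2}$. Extend $f$ to $\R^d$ without changing $\|f\|_\infty$ or $[f]_\gamma$.

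Put $\tilde a(x,z)=a(x,z)\one_\Omega(\Phi_zx)\frac{dJ}{d\mu}(z)$. Using Lemma \ref{l:bd} in case (b), we have
\begin{equation}\label{W1}
\int\tilde a(x,\cdot)\,d\mu\le A,\qquad\int|\tilde a(x,\cdot)-\tilde a(x',\cdot)|\,d\mu\le C|x-x'|^\gamma .
\end{equation}
This gives $\|Sf\|\le C\|f\|$. Replacing $dJ/d\mu$ and $\one_\Omega$ by Lipschitz approximations, we also obtain, for each $\eta\in(0,1)$, a function $a_\eta\ge0$ with $C^\alpha$ norm at most $C_\eta$ and $\sup_x\int|\tilde a-a_\eta|\,d\mu\le\eta$.

Let $X(x,\mathbf z)=\Phi_{z_1}\circ\dots\circ\Phi_{z_n}(x)$. Then $S^nf(x)=\int w(x,\mathbf z)f(X(x,\mathbf z))\,d\mu^{\otimes n}$, where $w$ is the product of the values of $\tilde a$ along the path. Let $x,x'\in\bar\Omega$ and $\delta=|x-x'|$. We may assume that $\delta$ is small in terms of $n$. By \eqref{W1} and telescoping,
\[
|S^nf(x')-S^nf(x)|\le C_n\delta^\gamma\|f\|_\infty+\Big|\int w(x,\cdot)\,G\,d\mu^{\otimes n}\Big|,
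\]
where $G=f(X(x',\cdot))-f(X(x,\cdot))$ satisfies $|G|\le\beta^n[f]_\gamma\delta^\gamma$. Put $r=\beta^{4n}\delta$, and define integers $j_k$ by $\frac12r\beta^{-k}<2^{-j_k}\le r\beta^{-k}$.

\begin{claim}\label{cl}
Let $n$ be large and $\delta$ small in terms of $n$. If $\nu_k\in\F_{j_k}$ for $1\le k\le n$, then
\[
\Big|\int G\,d\nu_1\cdots d\nu_n\Big|\le\tfrac14\theta^n[f]_\gamma\delta^\gamma .
\]
\end{claim}

Assume the claim for now. Let $w_\eta$ be defined like $w(x,\cdot)$, with $a_\eta$ in place of $\tilde a$. The two differ by at most $C_n\eta$ in $L^1(\mu^{\otimes n})$. The measure $\mu^{\otimes n}$ is a convex combination of products as in the claim, and $w_\eta$ oscillates by at most $C_{n,\eta}\delta^\alpha$ on the support of each. Hence
\[
\Big|\int w(x,\cdot)\,G\,d\mu^{\otimes n}\Big|\le\big(\tfrac14\theta^nS^n1(x)+C_n\eta+C_{n,\eta}\delta^\alpha\big)[f]_\gamma\delta^\gamma .
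\]
Taking first $\eta$ and then $\delta$ small proves the lemma.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl}]
Fix $\mathbf z^0$ in the support of the product. The matrix $A_k=D_{z_k}X(x,\mathbf z^0)$ has singular values in $[\beta^{-k},\beta^k]$. Put
\[
Y=\sum_kA_k(z_k-z_k^0),\qquad v=D_xX(x,\mathbf z^0)(x'-x),
\]
so that $|Y|\le nr$ and $|v|\le\beta^n\delta$. Up to errors of size $C_n\delta^{1+\alpha}$, the points $X(x,\mathbf z)$ and $X(x',\mathbf z)$ equal $X(x,\mathbf z^0)+Y$ and $X(x,\mathbf z^0)+Y+v$.

Let $\rho=\beta^{-n}\delta$, let $p$ be the convolution of $\phi_\rho$ with the law of $Y$, and let $q=p(\cdot-v)-p$. This function has integral zero and is supported in $\bar B_{4nr}$. Therefore
\begin{equation}\label{G}
\Big|\int G\,d\nu_1\cdots d\nu_n\Big|\le[f]_\gamma\big(C_n\delta^{(1+\alpha)\gamma}+4\rho^\gamma+(4nr)^\gamma\|q\|_1\big).
\end{equation}
We have $|\hat q(\xi)|=|e^{iv\cdot\xi}-1|\,|\hat\phi_\rho(\xi)|\prod_k|\hat\nu_k(A_k^T\xi)|$. If $|\xi|\le2\beta^{2n}/r$, the first factor is at most $2\beta^{-n}\le2\kappa^n$. Otherwise $|A_k^T\xi|\ge2^{j_k}$ for every $k$, and Lemma \ref{l:cell}(i) applies. In both cases
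\[
|\hat q(\xi)|\le2\kappa^{n-m}|\hat\phi_\rho(\xi)|\prod_{k\le m}|\hat\nu_k(A_k^T\xi)| .
\]
Let $p_k$ be the convolution of $\phi_\rho$ with the image of $\nu_k^{*m}$ under $A_k$. For $k\le m$, Lemma \ref{l:cell}(iii) gives $\|p_k\|_2^2\le\|p_k\|_\infty\le C\rho^{-d}(\rho/r)^{d-\eps}$, with $C$ independent of $n$. By H\"older's inequality and Plancherel's theorem, $\|q\|_2\le2\kappa^{n-m}\max_{k\le m}\|p_k\|_2$. Hence
\[
\|q\|_1^2\le C(nr)^d\|q\|_2^2\le Cn^d\kappa^{2n}(r/\rho)^\eps=Cn^d\kappa^n\le Cn^d\beta^{-10n\gamma}.
\]
For small $\delta$ the bracket in \eqref{G} is thus at most $Cn^{1+d/2}\beta^{-n\gamma}\delta^\gamma$. This is at most $\frac14\theta^n\delta^\gamma$ for large $n$.
\end{proof}

We now show that the jumps reach every ball. This plays the role of the comparison of local $L^1$ norms in \cite{C}.

\begin{lemma}\label{l:acc}
Make either the assumptions of Theorem \ref{th3}, or the following ones: $\Omega=\R^d$, $g\equiv1$, (H1) holds and $K$ lies in no proper closed subgroup. For all $\rho,R>0$ there are $k_0$ and $c_{\rho,R}>0$ such that every operator \eqref{S} satisfies
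\[
\sum_{k=1}^{k_0}S^k\one_{B(y,\rho)}(x)\ge c_{\rho,R}\qquad\text{for }x,y\in\bar\Omega,\ |x-y|\le R .
\]
\end{lemma}

\begin{proof}
Call a point \emph{reachable} from $x$ if it is the end of a path $x_i=\Phi_{z_i}x_{i-1}$, $1\le i\le k$, with $x_0=x$, $z_i\in K$ and $x_i\in\Omega$. It suffices to prove that the reachable points are dense in $\bar\Omega$, for every admissible $g$ and every $x\in\bar\Omega$. Indeed, staying in $\Omega$ and ending in $B(y,\rho)$ are open conditions on $(g,x,y,\mathbf z)$. Neighbourhoods of $\mathbf z\in K^k$ have positive measure. Finally, the triples $(g,x,y)$ range over a compact set, for $C^1_{loc}$ convergence of $g$ and after a translation if $\Omega=\R^d$.

We repeatedly use the following fact. If $p$ is a nearest point of a closed set $E$ to $y\notin E$, and $e=(y-p)/|y-p|$, then
\begin{equation}\label{NP}
p+v\notin E\qquad\text{whenever }v\cdot e\ge c|v|\text{ and }0<|v|<2c|y-p| .
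\end{equation}

\step{Case 1: the convolution case.} By (H1), each $z\in K$ satisfies a relation $z+\sum t_iz_i=0$ with $t_i>0$ and $z_i\in K$. Choose large integers $N$ for which every $Nt_i$ is close to an integer $n_i$. Then $(N-1)z+\sum n_iz_i$ is close to $-z$. The closed semigroup generated by $K$ is therefore a group, and so it is $\R^d$.

\step{Case 2: case (b) of Theorem \ref{th3}.} Let $E$ be the closure of the reachable points. It meets $\Omega$, since from a boundary point a small jump in a cone around the inner normal lands in $\Omega$. If $E\neq\bar\Omega$, connectedness gives $y\notin E$ with a nearest point $p\in E\cap\Omega$. A small jump from $p$ then contradicts \eqref{NP}.

\step{Case 3: case (a) of Theorem \ref{th3}.} Call a nonempty closed set \emph{invariant} if every $\Phi_z$, $z\in K$, maps it into itself. We must show that $\R^d$ is the only invariant set. By (H1) and \eqref{NP}, there is $R_0$ such that every invariant set meets every ball of radius $R_0$.

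By (H1), the function $\int e^{\xi\cdot z}dJ$ attains its minimum at some $\xi_0$. The probability measure $J_0$ proportional to $e^{\xi_0\cdot z}J$ has mean zero. So the operators
\[
f\mapsto\int(1+z\cdot\nabla g)\,f\circ\Psi_z\,dJ_0(z),\qquad f\mapsto\int f\circ\Psi_z^{-1}\,dJ_0(z),
\]
which are transposes of each other, both preserve constants and integrals. Let $P$ be the one built on $\Phi$. By Lemma \ref{l:DF} there is $n$ with
\begin{equation}\label{P}
\|P^nf\|\le\tfrac12\|f\|+C\|f\|_\infty .
\end{equation}

We first show that \emph{two invariant sets $E,F$ cannot be at positive distance}. Otherwise take a Lipschitz function $0\le f\le1$ equal to $0$ on $E$ and to $1$ on $F$. By \eqref{P}, the Ces\`aro means of $P^kf$ subconverge to a H\"older function $H=PH$, again equal to $0$ on $E$ and to $1$ on $F$. The function $\Theta=P(H^2)-H^2$ is the average of $(H\circ\Phi_z-H)^2$ under the kernel of $P$, and $\int_{B_R}\Theta\le|B_{R+\Lambda}\setminus B_R|$. Hence there are points $x_k$ with $\int_{B(x_k,k)}\Theta\to0$.

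Translate $x_k$ to the origin and pass to a limit. We obtain an admissible $g$ and a continuous $H$ with $H\circ\Psi_z=H$ for all $z\in K$. This $H$ takes both values $0$ and $1$ in $\bar B_{R_0}$. Its zero set is preserved by the maps
\[
\Psi_{z'}\Psi_z^{-1}(p)=p+g(\Psi_z^{-1}p)(z'-z),\qquad z,z'\in K .
\]
By Lemma \ref{l:cell}(ii) and the covariance bound, for each unit vector $e$ and all large $j$ there are $z,z'\in K$ with $|z'-z|\le2^{-j}$ and $(z'-z)\cdot e\ge c2^{-j}$. This contradicts \eqref{NP}.

Now suppose that $E\ne\R^d$ is invariant. Take a nonzero Lipschitz function $f\ge0$ with compact support, vanishing on $E$. Put $f_k=P^kf$ and $m_k=\max f_k$. Each $f_k$ vanishes on $E$, and $m_k\ge c_f(1+k)^{-d}$ because $P$ preserves integrals. For each small $\eps>0$ the sequence $e^{\eps k}m_k$ thus tends to infinity. So there are arbitrarily large $k$ with $m_{k-i}\le e^{\eps i}m_k$ for $0\le i\le k$. For these $k$, iteration of \eqref{P} gives
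\[
\|f_{k-i}\|\le C_f\sum_{l=0}^{k-i}2^{-l/n}m_{k-i-l}\le C_f'\,e^{\eps i}m_k .
\]
Let $\eps\to0$ and $k\to\infty$, translating a maximum point of $f_k$ to the origin. Along a subsequence, the translates of $g$, of $\dist(\cdot,E)$ and of each $f_{k-i}/m_k$ converge. In the limit we get an operator $P_\infty$, an invariant set $E_\infty$ and functions $H_i$ with
\[
0\le H_i\le1,\qquad[H_i]_\gamma\le C_f',\qquad H_i=0\text{ on }E_\infty,\qquad P_\infty^iH_i(0)=1 .
\]
Hence $H_i=1$ at every point reachable from $0$ in $i$ steps. The closure of the points reachable from $0$ is then an invariant set at positive distance from $E_\infty$. This has just been excluded.
\end{proof}

Let $u$ be a solution in one of the settings of Lemma \ref{l:acc}, with $\Lambda^{-1}\le b\le\Lambda$. Applying the lemma to $T'$ and using \eqref{weak}, we get
\begin{equation}\label{mass}
u(B(y,R))\le C_{\rho,R}\,u(B(y,\rho))\qquad\text{for }y\in\bar\Omega .
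\end{equation}
Put $W=\phi*u$ if $\Omega=\R^d$, and $W=u(\Omega)$ if $\Omega$ is bounded. By \eqref{mass}, $W>0$ and $|\nabla\log W|\le C$. We \emph{normalise} by replacing $u$ with $u/W$ and $a(x,z)$ with $a(x,z)W(\Phi_zx)/W(x)$. This preserves \eqref{weak}, and it preserves the bounds and the modulus of continuity of $a$ up to constants. A normalised solution satisfies
\begin{equation}\label{norm}
u(B(y,\rho))\ge c_\rho,\qquad u(B(y,R))\le CR^d\qquad(y\in\bar\Omega,\ \rho>0,\ R\ge1).
\end{equation}

\begin{lemma}\label{l:low}
Let $b$ be H\"older continuous, and let $u$ be a normalised solution with $\|u\|_{C^\gamma(\bar\Omega)}\le M$. Then $u\ge c_{M,\gamma}>0$ on $\bar\Omega$.
\end{lemma}

\begin{proof}
Both $u$ and $Tu$ are continuous, so $u=Tu$ everywhere. Given $x$, by \eqref{norm} there is $y\in\Omega\cap B(x,1)$ with $u(y)\ge c$. Then $u\ge c/2$ on $\Omega\cap B(y,\rho)$ for some $\rho=\rho_{M,\gamma}$. Now apply Lemma \ref{l:acc} to $T$.
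\end{proof}

\section{Harnack type inequalities}\label{s:har}

\begin{proof}[Proof of Theorem \ref{th1}]
Assume (ii). Then $K$ lies in no proper closed subgroup, so \eqref{mass} holds. The mollifications of $u$ also satisfy $\Lambda^{-1}u\le J*u\le\Lambda u$. It is enough to treat them, so by \eqref{mass} we may assume that $u/W$ is bounded.

Let $C_0$ bound $|\nabla\log W|$, and choose $n$ with $s_n\Lambda^ne^{C_0n}<\frac12$. Write $J^{*n}=k\,dx+\pi$, with $k\ge0$ bounded, $\pi\ge0$ and $\|\pi\|\Lambda^ne^{C_0n}\le\frac12$. Then
\[
u\le\Lambda^n(k*u+\pi*u)\le\big(C+\tfrac12\sup(u/W)\big)W,
\]
so $u\le2CW$. The continuous function $k*k$ is bounded below on some ball. Hence $u\ge\Lambda^{-2n}k*k*u\ge cW$ by \eqref{mass}, and (i) follows.

Assume now that (ii) fails. Since $s_n$ is submultiplicative, there is $s>0$ with $s_n\ge s^n$ for all $n$. Take any $\Lambda>1/s$. Given $n$, choose a compact null set $E$ with $J^{*n}(-E)\ge s^n/2$, and a continuous function $0\le\zeta\le1$ equal to $1$ on $E$. Put
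\[
u=1+(\Lambda-1)\sum_{k\ge0}\Lambda^{n-|n-k|}J^{*k}*\zeta .
\]
A termwise comparison gives $\Lambda^{-1}u\le J*u\le\Lambda u$. We have $u(0)\ge(\Lambda-1)(\Lambda s)^n/2$, while $\inf_{B_1}u\le2$ if $\|\zeta\|_1$ is small enough. Thus (i) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}: sufficiency]
Assume (ii). A compact subset of a proper closed subgroup is a Dirichlet set, so Lemma \ref{l:acc} applies. Let $u$ be normalised and put $u_\eps=\phi_\eps*u$. By \eqref{norm} and the continuity of $a$,
\[
c_\eps\le u_\eps\le C_\eps,\qquad Tu_\eps=\big(1+O(\omega(2\eps))\big)u_\eps .
\]
Hence $T^n1\le C_\eps'(1+C\omega(2\eps))^n$ for every small $\eps$. So Lemma \ref{l:Lp} applies to the family of all normalised operators obtained from solutions with the given $\Lambda$ and $\omega$.

For small $\eps$ we have $u_\eps\le\frac32T^nu_\eps$, so that $\|u_\eps\|_*\le\frac34\|u_\eps\|_*+C$. Thus $u$ has a density with $\|u\|_*\le C$. Next, $v=u(\cdot+h)-u$ satisfies $\|v-T^nv\|_*\le C\omega(|h|)$ and $\|\phi_\eta*v\|_\infty\le C|h|$. The lemma gives $\|v\|_*\le C\omega(|h|)$. Undoing the normalisation, we obtain \eqref{Lp}.

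To prove (i), it remains to bound $\int_Fu$ from below for normalised solutions. These form a precompact set in $L^2_{loc}$, by the estimates just proved. If there were no lower bound, then after translations we would obtain in the limit a nonzero function $u\ge0$ with $u\ge cJ*u$, vanishing on a set of positive measure. Let $U=\{u>0\}$. Then $|(U+z)\setminus U|=0$ for $J$-almost every $z$. The $z$ with this property form a closed semigroup, which contains $K$ and so equals $\R^d$. Hence $U$ has null complement, a contradiction.

Finally let $[b]_\alpha\le\Lambda$. By \eqref{Lp}, the mean oscillation of a normalised solution on balls of radius $r\le\frac12$ is at most $C_pr^{\alpha-d/p}$. For large $p$ it is therefore bounded in $C^{\alpha-d/p}$, by Campanato's criterion. Lemma \ref{l:low} gives the Harnack inequality.
\end{proof}

For the converse we find the bad coefficients by a variational principle. The idea comes from Israel's construction of phase transitions \cite{I}.

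\begin{proof}[Proof of Theorem \ref{th2}: necessity]
Let $E$ be a Dirichlet set with $J(E)>0$; we may assume $E\subset K$. If $K$ lies in a proper closed subgroup, the Haar measure of that subgroup is a singular solution with $b=1$. We may therefore assume that Lemma \ref{l:acc} applies.

\step{Step 1:} We construct lattices $\Gamma_n$ and Borel sets $E_n\subset K^n$ with $J^{\otimes n}(E_n)\ge c^n$ and the following two properties. Write $y_i=z_1+\dots+z_i$. First, $\dist(y_n,\Gamma_n)\le\sqrt d$ for $\mathbf z\in E_n$. Second, the sets $Y_n=\Gamma_n-\{y_i:\mathbf z\in E_n,\ 0\le i\le n\}$ satisfy
\begin{equation}\label{thin}
\sup_{n,x}\big|\{y\in B(x,1):\dist(y,Y_n)<\delta\}\big|\to0\qquad\text{as }\delta\to0 .
\end{equation}

If $J\{0\}>0$, take $\Gamma_n=\Z^d$ and $E_n=\{0\}$. Otherwise shrink $E$ so that $z\cdot e\ge c_0>0$ on $E$ for some unit vector $e$. For $k\ge1$ choose $|\xi_k|\ge1$ such that, on $E$, $\xi_k\cdot z\equiv\ell_k(z)$ modulo $2\pi$ with $|\ell_k|\le8^{-k}$. To each $\mathbf z\in E^n$ attach the following lists of integers:
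\begin{itemize}
\item for each coordinate, the integer parts of that coordinate of $y_i$, $0\le i\le n$;
\item for each $k$, the integer parts of $4^k(\ell_k(z_1)+\dots+\ell_k(z_i))$, for the multiples $i\le n$ of $2^k$.
\end{itemize}
Each list starts at $0$ and its consecutive entries differ by at most $1$. There are thus at most $3^{(d+1)n}$ outcomes. Let $E_n$ be the set of $\mathbf z$ giving the most probable one, and fix $\bar{\mathbf z}\in E_n$. For $\mathbf z\in E_n$ and all $i$, the difference $y_i-\bar y_i$ lies in the compact null set
\[
Z=\{x:\ |x|\le\sqrt d,\ \dist(\xi_k\cdot x,2\pi\Z)\le3\cdot4^{-k}\text{ for all }k\}.
\]
Let $\Gamma_n$ be a cubic lattice having $\bar y_n$ as an edge. The points $\bar y_i$ are $c_0$-separated and lie in $\bar B_n$, and $|\bar y_n|\ge c_0n$. So in any ball of radius $2$, the set $Y_n$ is covered by a bounded number of translates of $Z$. This gives \eqref{thin}.

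\step{Step 2:} For a bounded continuous $V$ put $T_Vf=e^VJ*f$ and $P(V)=\lim_kk^{-1}\log\|T_V^k1\|_\infty$. Then $e^{P(V)}$ is the spectral radius of $T_V$ on bounded Borel functions, and $P$ is $1$-Lipschitz. Consider the bounded, uniformly equicontinuous sequences $\mathbf V=(V_n)$ in which $V_n$ is $\Gamma_n$-periodic. They form a Banach space under the supremum norm. On it define the Lipschitz functional
\[
G(\mathbf V)=\liminf_n\big(P(V_n)-m_n\big),\qquad m_n=\inf_{Y_n}V_n .
\]

We check that $G$ is bounded below. Given $\mathbf V$, choose $\rho\le1$ such that each $V_n$ varies by at most $1$ over distances at most $\rho$. Let $f$ be the indicator of $\Gamma_n+B_\rho$. Following the paths of $E_n$, and then using Lemma \ref{l:acc}, we find
\[
\sum_{k=1}^{k_0}T_{V_n}^{n+k}f\ge c'\,(ce^{m_n-1})^nf,
\]
with $k_0,c'$ independent of $n$. Comparing spectral radii gives $G(\mathbf V)\ge\log c-1$.

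By Ekeland's principle \cite{Ek}, there is $\mathbf V$ such that $G(\mathbf V+\mathbf U)\ge G(\mathbf V)-\frac12\|\mathbf U\|_\infty$ for all $\mathbf U$. Take $U_n=t\zeta_n$, with $\zeta_n=(1-\dist(\cdot,Y_n)/\delta)^+$. This increases $m_n$ by $t$. Hence for all $t,\delta\in(0,1]$ there is $n$ such that
\begin{equation}\label{jump}
P(V_n+t\zeta_n)\ge P(V_n)+t/3 .
\end{equation}

\step{Step 3:} Fix $t\in(0,1]$ and $M>0$. Let $\delta$ be small, take $n$ as in \eqref{jump}, and drop the index $n$. The Schauder--Tychonoff theorem, applied to probability measures on $\R^d/\Gamma$, gives a periodic measure $u$ with $e^{V+t\zeta}J*u=\lambda u$. It solves \eqref{conv} with $b=\lambda e^{-V-t\zeta}$, and $|\log b|\le2\|\mathbf V\|_\infty+2$. The functions $u_\eps=\phi_\eps*u$ are positive and periodic, and $T_{V+t\zeta}u_\eps=(\lambda+o(1))u_\eps$ as $\eps\to0$. Hence $\log\lambda=P(V+t\zeta)$.

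Suppose that $u$ has a density with $\|u\|_{L^2(B)}\le Mu(B)$ on all unit balls. Fix $\eps\le\frac12$, independently of $\delta$ and $n$, such that $V$ varies by at most $t/10$ over distances at most $2\eps$. Mollifying the inequality $T_Vu\ge\lambda(1-\zeta)u$ gives
\[
e^{t/10}\,T_Vu_\eps\ge\lambda\big(u_\eps-\phi_\eps*(\zeta u)\big).
\]
By \eqref{mass}, $\phi_\eps*(\zeta u)(x)\le C_\eps M\|\zeta\|_{L^2(B(x,1))}u_\eps(x)$. So \eqref{thin} yields $T_Vu_\eps\ge\lambda e^{-t/5}u_\eps$ when $\delta$ is small enough. Thus $P(V)\ge P(V+t\zeta)-t/5$, contrary to \eqref{jump}.

Taking $t=1/i$ and $M=i$, we obtain solutions which violate (i) with constant $i$ and $F=B$. Their coefficients $b_i$ are uniformly bounded above and below. They are also uniformly equicontinuous, since $\log b_i$ is the sum of a constant, of some $-V_n$, and of a Lipschitz function bounded by $1/i$. Hence (i) fails.
\end{proof}

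When $g$ varies, a mollified solution is no longer an approximate solution. We control the growth of $T^n1$ by duality instead, using the next lemma.

\begin{lemma}\label{l:gr}
Consider a family of operators as in Lemma \ref{l:DF}. Suppose that each $S$ comes with a measure $\pi$ on $\Omega$ such that $\pi(B(y,\rho))\ge c_\rho$ for $y\in\bar\Omega$ and $\rho>0$. Put $N(f)=\sup_{y\in\bar\Omega}\int_{B(y,1)}|f|\,d\pi$, and suppose that $N(S^k1)\le C(1+k)^q$ for all $k\geq0$. If all these bounds are uniform over the family, then there is $n$ such that, uniformly,
\[
\|S^nf\|\le\tfrac12\|f\|+CN(f),\qquad\|S^kf\|\le C(1+k)^q\|f\| .
\]
\end{lemma}

\begin{proof}
The sequence $M_n=\max(1,\sup_S\|S^n1\|_\infty)$ is submultiplicative. Let $\lambda=\lim M_n^{1/n}\ge1$. For $\rho\le1$ we have $\|f\|_\infty\le\rho^\gamma[f]_\gamma+N(f)/c_\rho$. So Lemma \ref{l:DF} gives, for large $n$,
\[
\|S^nf\|\le2\theta^nM_n\|f\|+C_nN(f).
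\]
Iterating from $f=1$, we get $\lambda^n\le\max(1,2\theta^nM_n)$. Letting $n\to\infty$ gives $\lambda\le\max(1,\theta\lambda)$, so $\lambda=1$. Thus $2\theta^nM_n\le\frac12$ for some large $n$, which is the first estimate. The second follows by iteration, since $N(S^kf)\le\|f\|_\infty N(S^k1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Consider all normalised pairs $(T,u)$ for the given data. By Lemma \ref{l:low} and the bound on $\nabla\log W$, it suffices to show that $u$ has a density with $\|u\|\le C$.

\step{Step 1:} Jumps have length at most $\Lambda$. By \eqref{weak} and \eqref{norm},
\[
\int_{B(y,1)}(T')^k1\,du\le\int(T')^k\one_{B(y,1+k\Lambda)}\,du=u(B(y,1+k\Lambda))\le C(1+k)^d .
\]
Lemma \ref{l:gr}, with $S=T'$ and $\pi=u$, gives
\begin{equation}\label{adj}
\|(T')^k\psi\|\le C(1+k)^d\|\psi\| .
\end{equation}

\step{Step 2:} By \eqref{adj},
\[
\int_{\Omega\cap B(y,1)}T^k1\,dx=\int_\Omega(T')^k\one_{B(y,1)}\,dx\le C(1+k)^{2d}.
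\]
We apply Lemma \ref{l:gr} again, now with $S=T$ and Lebesgue measure on $\Omega$. For the corresponding $N$ and some $n$,
\begin{equation}\label{LY}
\|T^nf\|\le\tfrac12\|f\|+CN(f).
\end{equation}

\step{Step 3:} For $y\in\Omega$ and small $\eps$ we have $Z_\eps(y):=\int_\Omega\phi_\eps(x-y)\,dx\ge c$. Put
\[
u_\eps(x)=\int\frac{\phi_\eps(x-y)}{Z_\eps(y)}\,du(y),\qquad\text{so that}\quad\|u_\eps\|\le C\eps^{-d-1}.
\]
Let $\psi\in C^\gamma(\bar\Omega)$ vanish outside a ball of radius $2$. Then $\psi_k=(T')^k\psi$ vanishes outside a ball of radius $2+k\Lambda$. By \eqref{weak}, \eqref{norm} and \eqref{adj},
\[
\Big|\int_\Omega\psi\,T^ku_\eps\,dx-\int\psi\,du\Big|=\Big|\int_\Omega\psi_ku_\eps\,dx-\int\psi_k\,du\Big|\le C\eps^\gamma(1+k)^{2d}\|\psi\| .
\]
Let $l=\lceil(d+1)\log_2(1/\eps)\rceil$. The right side tends to zero with $\eps$, uniformly for $k\le ln$. Hence $T^{ln}u_\eps\to u$ weakly. Taking for $\psi$ the translates of $\phi$, we also get $N(T^ku_\eps)\le C$ for $k\le ln$. Iterating \eqref{LY} now gives
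\[
\|T^{ln}u_\eps\|\le2^{-l}\|u_\eps\|+C\le C' .
\]
The Arzel\`a--Ascoli theorem completes the proof.
\end{proof}

\section{Construction of positive solutions}\label{s:con}

\begin{proof}[Proof of Theorem \ref{th4}]
(i) Let $X$ be $\bar\Omega$ or the torus. The operator $T'$ preserves $C(X)$; when $\Omega$ is bounded this follows from Lemma \ref{l:DF} by density. Moreover $T'1\ge c>0$ by Lemma \ref{l:acc}. The map $u\mapsto Tu/(Tu)(X)$ is therefore weakly continuous on the probability measures on $X$. By the Schauder--Tychonoff theorem it has a fixed point, for which $Tu=\lambda u$ with $\lambda>0$. This measure does not charge $\partial\Omega$, because $T'\one_{\partial\Omega}=0$. It is thus a solution with coefficient $\lambda b$. It is positive and H\"older continuous by Theorem \ref{th3}, or by Theorem \ref{th2} in the convolution case.

If $(\lambda_1,u_1)$ and $(\lambda_2,u_2)$ are two such pairs, then $cu_2\le u_1\le Cu_2$. Applying $T^k$ shows that $\lambda_1=\lambda_2$. With $t=\min u_1/u_2$, the function $u_1-tu_2\ge0$ satisfies the same equation and vanishes somewhere. Since solutions are positive, it vanishes identically.

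(ii) We distinguish two cases.

\step{Case 1: $\Omega$ bounded.} Here $b=S1$, where $S$ is the operator \eqref{S} with $a=1$ and $\Phi=\Psi$. So $b$ is H\"older continuous and bounded below on $\bar\Omega$. It extends to $\R^d$ so that (H3) holds, with other constants. Apply (i). Testing the equation with $\psi=\one_\Omega$ gives $\lambda=1$.

\step{Case 2: $\Omega=\R^d$.} Here $b=1$. Let $g_k$ be the periodic extension of $g(0)+\phi(\cdot/k)(g-g(0))$ from the cube $[-3k,3k]^d$. For large $k$ these functions satisfy (H3) with a common constant, and $g_k=g$ on $B_k$. Part (i) gives periodic solutions $u_k$, with $\lambda=1$ by conservation of mass. Scale them so that $u_k(0)=1$. By Theorem \ref{th3} they are locally bounded above and below, and locally bounded in $C^\gamma$. A subsequence converges locally uniformly to the required solution.
\end{proof}

\end{document}
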